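\documentclass[aps,prb,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Network rigidity and the Debye law in compressed tetrahedral glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of corner-sharing tetrahedra has as many constraints as degrees of freedom, and pressure upsets this balance by creating extra bonds. Simulations of SiO$_2$ glass indicate that the density of rigid unit modes, constant at low frequency in the uncompressed glass, becomes linear at a rigidity percolation point and quadratic beyond it. We determine the low-frequency law rigorously for the three-dimensional split-atom model. The network may be topologically disordered, provided it has no narrow bottlenecks. The joint positions carry independent noise, which may be arbitrarily weak, and extra joints are added at random. We prove that at every positive concentration of extra joints, the mean number of modes per unit volume below a small frequency $\omega$ lies between two multiples of $\omega^3$. Neither a constant nor a linear density of states therefore survives to zero frequency at any positive excess coordination. The proof rests on a bound for the probability that a joint can rotate at small energy cost. Finally, we discuss what the result implies for the percolation point seen in simulations and for thermal motion.
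\end{abstract}

\maketitle

\section{Introduction and overview}

When some forces in a solid are much stronger than the rest, the strong ones can be regarded as constraints, and the softest vibrations are those that nearly obey them. In silica the strong forces keep the SiO$_4$ tetrahedra in shape. Motions that leave the tetrahedra undistorted are called rigid unit modes (RUMs) \cite{giddy}. A tetrahedron has six degrees of freedom and a half share in twelve constraints, so Maxwell counting puts the material exactly at the border of rigidity.

Trachenko, Dove and co-workers studied how pressure moves SiO$_2$ glass away from this border \cite{td,tdbe}. In their simulations the RUM density of states $g(\omega)$ of the uncompressed glass is constant at small $\omega$. Extra Si--O bonds begin to form at about 3 GPa. At 5 GPa they found $g\propto\omega$, which they identified as a rigidity percolation point, and at higher pressure they found $g\propto\omega^2$. Their account of the pressure window in thermal densification is built on this loss of flexibility. The calculations have finite frequency resolution, so they leave open how many extra bonds are needed to change the law as $\omega\to0$.

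Scaling arguments suggest that any positive concentration is enough. Wyart, Nagel and Witten argued that the constant density of states is eroded below a frequency proportional to the excess coordination \cite{wnw}, and Wyart applied this idea to compressed silica \cite{wyart08}. Effective medium theory gives a Debye law below that frequency \cite{wyart10,degiuli}, and simulations of silica networks continue to be interpreted in this way \cite{mizuno}. These treatments are not proofs. The variational arguments \cite{wnw,yan} supply lower bounds on the number of modes, under assumptions that have been questioned \cite{sussman}, whereas an upper bound is needed here. Effective medium theory omits the fluctuations of coordination, and these can change the low-frequency exponent, as they do on random graphs \cite{benetti}.

Rigorous work approaches the problem from two sides. Combinatorial rigidity theory now decides whether a generic framework of pinned bodies has an exact zero mode \cite{kt,jjv,graver}, but it does not say how small the other frequencies are. Homogenization theory handles networks with very soft regions, but it assumes a moment condition on the local compliance \cite{nss,fhs}. Close to the Maxwell point such a condition is the whole difficulty. The network contains arbitrarily large regions with no extra bond, and small rings can come arbitrarily close to being floppy.

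In this paper we prove the required moment condition, and deduce the Debye law up to constant factors at every positive concentration of extra joints. We know of no earlier proof of this for a finite-dimensional, topologically disordered network arbitrarily close to the Maxwell point. We first define the model and state the result. We then find sets of joints that can be removed without loss of rigidity, and use their random positions to show that a nearly free rotation is unlikely. The Debye law follows from this local estimate. We end with the physical consequences and the limits of the result.

\section{How to count the low-frequency modes}

\subsection{The split-atom model with extra joints}

We consider an infinite network of rigid units $i$ with centres ${\bf r}_i$. Each unit shares its four corners with four different neighbours. These joints form the \emph{skeleton}. For a set $A$ of units, $|A|$ is its size and $|\partial A|$ is the number of skeleton joints leaving it. Distances between units are measured between centres, in the maximum norm. We make four assumptions.

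(A1) \emph{The network fills space.} The centres have a positive minimum separation, and every point is within distance 1 of a centre. Joined units are at most $w_0$ apart. Any two units within distance 4 of each other are connected by a skeleton path of bounded length.

(A2) \emph{There are no narrow bottlenecks.} Every finite set satisfies
\begin{equation}
|\partial A|\ge\min(2|A|,10).
\label{cut}
\end{equation}

(A3) \emph{Extra joints appear at random.} There is a fixed list of candidate pairs of units, at most $w_0$ apart and not joined in the skeleton. Every unit belongs to at least one pair. Each candidate becomes an extra joint independently with probability $x>0$.

(A4) \emph{The positions are weakly disordered.} The position ${\bf p}_\alpha$ of joint $\alpha$ is uniform in an axis-parallel cube of side $\delta>0$, which lies within a bounded distance of the two units. The positions are independent of each other and of the choice of extra joints. Any three skeleton corners of a unit always span a triangle of area bounded away from zero.

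No periodicity or statistical homogeneity of the skeleton is assumed. Condition (\ref{cut}) permits three- and four-membered rings, but excludes some clusters of fused small rings. It holds, for example, for the diamond net of cristobalite. The bonds of that net split into two families of infinite zigzag chains, and two chains from different families share at most one site. A set meeting $n_1$ and $n_2$ chains therefore has $|A|\le n_1n_2$ and $|\partial A|\ge2(n_1+n_2)\ge4\sqrt{|A|}$, which gives (\ref{cut}) because $|\partial A|$ is even.

A \emph{motion} assigns to each unit a rigid displacement field
${\bf U}_i({\bf y})={\bf u}_i+\bm\theta_i\times({\bf y}-{\bf r}_i)$.
At a joint $\alpha$ between $i$ and $j$, the separation of the split atoms and the relative rotation are
\begin{equation}
{\bf d}_\alpha={\bf U}_i({\bf p}_\alpha)-{\bf U}_j({\bf p}_\alpha),\qquad
\bm\phi_\alpha=\bm\theta_i-\bm\theta_j .
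\end{equation}
They determine the relative motion of the two units:
\begin{equation}
{\bf U}_i({\bf y})-{\bf U}_j({\bf y})={\bf d}_\alpha+\bm\phi_\alpha\times({\bf y}-{\bf p}_\alpha).
\label{rel}
\end{equation}
As in the split-atom method \cite{giddy}, the potential energy is $\frac12\sum_\alpha|{\bf d}_\alpha|^2$, so rotation about a joint costs nothing. The kinetic energy is $\frac12\sum_i(|\dot{\bf u}_i|^2+|\dot{\bm\theta}_i|^2)$. Other masses, moments of inertia and spring constants, bounded above and below, alter only the constants in what follows.

\subsection{The Debye law}

Take a cube $\Lambda$ of side at least 1 and volume $|\Lambda|$, and hold the units outside it fixed. Let $N_\Lambda(\omega)$ be the number of normal modes with frequency at most $\omega$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on $x$, $\delta$ and the bounds in (A1)--(A4), but not on $\Lambda$ or $\omega$.

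\medskip\noindent\textbf{Theorem.} \emph{Assume (A1)--(A4), with any $x>0$ and $\delta>0$. Then}
\begin{equation}
\mathbb E\,N_\Lambda(\omega)\le C|\Lambda|\,\omega^3\qquad\text{\emph{for all} }\omega>0.
\label{main}
\end{equation}
\emph{Conversely, $N_\Lambda(\omega)\ge c|\Lambda|\omega^3$ in every realization, if $\omega\le c$ and the side of $\Lambda$ is at least $1/(c\omega)$.}
\medskip

The lower bound only expresses the existence of sound waves. Place $c|\Lambda|\omega^3$ separated cubes of side $\ell=C/\omega$ inside $\Lambda$. In each, take zero rotations and parallel displacements with a tent-shaped profile of unit height. Each trial motion has squared norm at least $c\ell^3$ and energy at most $C\ell$, and different ones do not interact. For a suitable choice of $\ell$ the min--max principle gives the bound. The next three sections prove (\ref{main}).

\section{Network rigidity for generic positions}

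\subsection{Three geometric facts}

(G1) There is a constant $w>w_0$ with the following property. Around any point, and for any $L\ge2w$, the units at distances between $L-w_0$ and $L+w_0$ are connected to one another by skeleton paths lying at distances between $L-w$ and $L+w$. We call these two regions the \emph{middle layer} and the \emph{shell}. To construct a path, draw a curve on the cube of half-side $L$ and follow it with short skeleton paths, using (A1).

(G2) For a cube $Q$ of side $\ell\ge1$ and any set $A$ of units,
\begin{equation}
|A\cap Q|\,|Q\setminus A|\le C\ell^4|\partial_QA|,
\label{poinc}
\end{equation}
where $\partial_QA$ consists of the joints of $\partial A$ within a fixed distance of $Q$. Indeed, connect each pair of units in $Q$ by a path that follows three axis-parallel segments. Each joint serves at most $C\ell^4$ pairs, and each pair counted on the left uses a joint of $\partial_QA$. Tiling space by cubes of side $C|A|^{1/3}$ now gives $|\partial A|\ge c|A|^{2/3}$ for finite $A$. We fix $n_0$ such that
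\begin{equation}
|\partial A|\ge24\quad\text{whenever}\quad n_0\le|A|<\infty .
\label{n0}
\end{equation}

(G3) Suppose that a set $A$, finite or infinite, contains exactly one of two units a bounded distance apart. Then at least four joints of $\partial A$ lie within a bounded distance of them. Otherwise, one of four disjoint shells surrounding the pair contains no joint of $\partial A$. By (G1) its middle layer lies on one side of the cut. The enclosed units on the other side then form a nonempty finite set with at most three outgoing joints. This is impossible, since a single unit has four and (\ref{cut}) gives at least four for larger sets.

\subsection{Maxwell counting for a given motion}

Positions are called \emph{generic} if their coordinates are algebraically independent over $\mathbb Q$. Let $X$ be a finite set of joints. Suppose that, for generic positions, a motion has ${\bf d}_\alpha=0$ at every joint outside $X$ and is nonzero on a finite nonempty set $A$ of units.

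Group the units into \emph{classes} with equal ${\bf U}_i$. A class of one unit is a \emph{single}, and every other class is a \emph{block}. The units at rest form the only infinite block. Let $y$ be the number of extra joints between different classes, and $t$ the number of joints of $X$ between different classes. Let $h\le2t$ be the number of ends that skeleton joints of $X$ have on singles. We claim that
\begin{equation}
\Xi\equiv|\partial A|+\sum_{\text{finite blocks }P}\big(|\partial P|-6\big)+2y\;\le\;2t+\frac h2-1 .
\label{count}
\end{equation}
Every term of $\Xi$ is non-negative, because any two or more units have at least six outgoing joints.

This count is of the kind conjectured for body--pin frameworks by Dewar, Kir\'aly and Tanigawa \cite{kt} and treated in Refs.~\cite{jjv,graver}, and we do not claim it as new. We give a direct proof for our networks. Its starting point, a dimension count for rigid motions with null differences, is an idea that we recall from Ref.~\cite{zheng}.

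Write the motion of a class as ${\bf v}+\bm\theta\times{\bf y}$, and put $\xi=({\bf v},\bm\theta)$ and $q(\xi)={\bf v}\cdot\bm\theta$. The quadratic form $q$ is nondegenerate, so a translate of its zero set contains no affine subspace of dimension above three. If a joint outside $X$ connects different classes, their relative motion is a rotation about a line through that joint. Hence $q(\xi-\xi')=0$, and the joint lies on a line determined by $\xi-\xi'$.

Let $\tau$ be the transcendence degree over $\mathbb Q$ of all the coordinates of the $\xi$'s. After rescaling the motion, we may assume that one of these coordinates is transcendental over the positions. Each joint outside $X$ between different classes has three independent coordinates, of which at most one remains free once the $\xi$'s are given. With $k_s$ singles and $k_b$ finite blocks, this gives
\begin{equation}
\tau\ge 4k_s+|\partial A|+\sum_P|\partial P|+2y-2t+1 .
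\label{lower}
\end{equation}

For an upper bound, allow six parameters for each finite block and remove the singles one at a time. Only skeleton joints outside $X$ are used in this argument. Suppose a single has $\mu$ such joints to singles still present and $\nu$ to blocks. At most two go to the same block, since three non-collinear joints would force equal motions. The single therefore has at least $\mu+\nu/2$ distinct neighbouring classes. We wish to remove a single whose $\xi$ has at most $6-\mu-\nu/2$ free parameters, given the classes that remain.

One neighbouring class confines $\xi$ to a quadric, leaving five parameters. A second adds a linear equation, obtained by subtraction, leaving four. A third leaves three, unless the three neighbouring $\xi$'s are collinear. Hence any single with $\mu+\nu/2\le2$ can be removed. If $2<\mu+\nu/2\le3$, then $\mu\ge1$, and we can select three neighbouring classes that include a single. If their $\xi$'s are not collinear, we remove the original single. If they are collinear, we remove the neighbouring single instead. Its $\xi$ lies on the line through two others and so has at most one parameter, while at least two are allowed.

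Treat each connected cluster of singles in turn. Once one member has been removed, there is always a remaining member with $\mu+\nu\le3$. The same holds at the start if some member has lost a joint to $X$. Otherwise we start at a member with $\nu\ge1$, for which $\mu+\nu/2\le7/2$, and the same procedure exceeds the allowance by at most $1/2$. In that case the total allowance of the cluster is four per single, an integer, so the excess disappears on rounding. Summing the allowances gives $\tau\le6k_b+4k_s+h/2$. Together with (\ref{lower}), this proves (\ref{count}).

\subsection{Which joints can be spared?}
\label{spare}

Let $\Pi$ be a partition of the units into finitely many parts. One part, the \emph{ground}, contains all but finitely many units. Consider motions that are rigid on each part, vanish on the ground, and have ${\bf d}_\alpha=0$ outside $X$. We call $X$ \emph{spare} for $\Pi$ if, for generic positions, the only such motion is zero. We need two kinds of spare set.

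\emph{Three skeleton joints with no unit in common are spare.} Suppose a nonzero motion exists. Then $t\le\min(3,|A|)$ and $h\le\min(6,|A|)$. For $|A|=1,2,4$ and $|A|\ge5$, the right side of (\ref{count}) is at most $3/2$, $4$, $7$ and $8$, while $|\partial A|$ is at least $4$, $6$, $8$ and $10$. This leaves $|A|=3$, where (\ref{count}) requires $|\partial A|=6$, $t=3$ and $h\ge2$. Thus $A$ is a three-membered ring, and each of its units keeps one joint to the units at rest. These three joints and the three ring joints are the vertices of an octahedron whose twelve edge lengths are preserved. A generic octahedron is infinitesimally rigid \cite{gluck}, so the ring cannot move.

For the second kind, call a part or a class \emph{large} if it has at least $n_0$ units, and call a unit \emph{marked} if it has an extra joint. Fix $R_0$ so that every unit has at least $3n_0$ units within distance $R_0$, and put $R=R_0+(n_0+1)w_0$. A joint is \emph{backed} if, within distance $R$ of one of its units, there is either a unit of a large part of $\Pi$ or at least $3n_0$ marked units.

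\emph{A finite set of backed joints is spare if their mutual distances exceed a fixed constant.} Suppose again that a nonzero motion exists. Its classes are unions of parts. We distribute $\Xi$ over the network as follows.

By (\ref{n0}), a large class can give $3/4$ to each skeleton joint leaving it. A small class containing a marked unit has at least 1 to give. Indeed, if the extra joint leaves the class, the class takes 1 from the term $2y$. If the extra joint is internal, the class contains two units that are not skeleton neighbours, so $|\partial P|\ge8$. In either case each marked unit of the class can receive $1/n_0$.

Now take a joint of $X$ between different classes. If a large class comes within distance $R$, then (G3) supplies four nearby joints leaving that class, which together carry 3. Otherwise there are $3n_0$ nearby marked units in small classes, which also carry 3. Well-separated joints of $X$ draw on disjoint neighbourhoods. Hence $\Xi\ge3t$, contradicting (\ref{count}).

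\section{Network rigidity under weak disorder}

\subsection{Why is generic rigidity not enough?}

A generically rigid network can still have very soft spots. To compete with sound waves, spots of frequency below $\omega$ would need a density of order $\omega^3$. We show that a nearly free rotation at a given joint is rarer than this.

For a skeleton joint $\alpha_0$ and an integer $S$, let $B=B(\alpha_0,S)$ be the set of joints whose units are within distance $S^2$ of one chosen end of $\alpha_0$. Let $B_0$ be the set of skeleton joints in $B$.

\medskip\noindent\textbf{Local estimate.} \emph{There is $S_0$ such that, for every $\alpha_0$ and every $S\ge S_0$, with probability at least $1-\ee^{-3.2S}$ every motion satisfies}
\begin{equation}
|\bm\phi_{\alpha_0}|\le \ee^{S}\max_{B}|{\bf d}_\alpha|+\ee^{-S}\max_{B_0}|\bm\phi_\alpha| .
\label{local}
\end{equation}

What matters is that $3.2>3$. The other numerical exponents below are merely convenient choices. Throughout this section $S$ is large, and the origin is at the chosen end of $\alpha_0$.

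\subsection{Spare joints as tests}
\label{test}

Independent rows of a random matrix can be used to test the vectors that nearly solve the other rows. This device is familiar from the study of smallest singular values \cite{rv}. We need the following version.

Let several groups of units within distance $S^2$ of the origin move as rigid bodies, one of them being at rest. Let ${\bf z}\in\mathbb R^n$ list the coordinates $({\bf v},\bm\theta)$ of the others. Let $X\ne\emptyset$ and $Y$ be disjoint sets of joints between the groups. Suppose that the matrix of ${\bf z}\mapsto({\bf d}_\alpha)_{\alpha\in Y}$ has a minor $D$ of order $n-k$ that is not identically zero as a function of the positions. Write ${\bf z}'$ for the $k$ coordinates whose columns are omitted from $D$. For $\ee^{-S}\le\varepsilon\le\lambda\le1$, let $\mathcal E$ be the event that some ${\bf z}$ satisfies
\begin{equation}
|{\bf d}_\alpha|\le\varepsilon\ \text{ on }X\cup Y,\qquad
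|\bm\phi_\alpha|\ge\lambda\ \text{ on }X,\qquad
\|{\bf z}'\|_\infty\le\ee^{2S}.
\label{event}
\end{equation}
We claim that
\begin{equation}
\mathbb P(\mathcal E)\le C^{|Y|}\Big[(CS^2)^n\,\ee^{3kS}\,(C\varepsilon/\lambda)^{2|X|+1}\Big]^{0.49}.
\label{testbound}
\end{equation}

Let $V$ be the volume of the set of ${\bf z}$ satisfying (\ref{event}) with the relaxed bounds $2\varepsilon$, $\lambda/4$ and $2\ee^{2S}$. If ${\bf z}_0$ satisfies (\ref{event}), this set contains the cube of half-side $\rho=\varepsilon/(CS^2)$ around $s{\bf z}_0$ for every $s\in[1/2,1]$. Since $\|{\bf z}_0\|_\infty\ge\lambda/4$, the event $\mathcal E$ implies $V\ge(2\rho)^{n-1}\lambda/8$.

Next fix the positions in $Y$. The conditions on $Y$ and on ${\bf z}'$ confine ${\bf z}$ to a volume at most $(4\varepsilon)^{n-k}(4\ee^{2S})^k/|D|$. For a fixed ${\bf z}$, each joint of $X$ must lie in a tube of radius $C\varepsilon/\lambda$ about a line. These are independent events, each of probability at most $(C\varepsilon/\lambda)^2$. Markov's inequality for $V$ therefore bounds the conditional probability of $\mathcal E$ by the square bracket in (\ref{testbound}) divided by $|D|$. A probability is at most its own $0.49$th power, so it remains to show that $\mathbb E|D|^{-0.49}\le C^{|Y|}$.

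The minor $D$ is a polynomial with integer coefficients. It has degree at most two in each position coordinate, because that coordinate enters only two rows, and does so linearly. Let $f(s)$ be a polynomial of degree at most two with leading coefficient $f_0$, and let $s$ have density at most $1/\delta$. Factorization and the Cauchy--Schwarz inequality give $\mathbb E|f|^{-0.49}\le C|f_0|^{-0.49}$, since $|s|^{-0.98}$ is locally integrable. Apply this to the $3|Y|$ coordinates in turn. The last leading coefficient is a nonzero integer, and (\ref{testbound}) follows.

\subsection{Reduction to rigid parts}

Call a unit \emph{rich} if at least $3n_0$ marked units lie within distance $R_0$ of it. This has probability at least $x^{3n_0}$, independently for units sufficiently far apart. Tile space with cubes of side $\ell=S^{0.35}$. By the Chernoff bound, every tile within distance $S^2$ of the origin contains at least $c\ell^3$ rich units, except with probability
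\begin{equation}
CS^6\exp(-cS^{1.05})\le\ee^{-4S}.
\label{rich}
\end{equation}
We fix a choice of extra joints with this property. Only the positions remain random.

Suppose that (\ref{local}) fails for some motion. Normalize it so that
\begin{equation}
|\bm\phi_{\alpha_0}|=1,\qquad |{\bf d}_\alpha|<\ee^{-S}\ \text{ on }B,\qquad|\bm\phi_\alpha|<\ee^S\ \text{ on }B_0 .
\label{norm}
\end{equation}
Put $J=\lfloor S^{0.37}\rfloor$, and for $0\le j\le J$ define radii and thresholds
\begin{equation}
L_j=3wS(j+1)<S^2,\qquad \lambda_j=\exp\big(-0.95S-0.05Sj/J\big).
\end{equation}
Let $F_j$ be the set of joints with both units within distance $L_j$ and with $|\bm\phi_\alpha|>\lambda_j$. These sets increase with $j$, and $1\le|F_0|\le|F_J|\le CS^6$. Since $(1+S^{-0.36})^J$ exceeds any power of $S$ for large $S$, there is a $j<J$ with
\begin{equation}
|F_{j+1}\setminus F_j|\le S^{-0.36}a,\qquad a\equiv|F_{j+1}| .
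\label{slow}
\end{equation}
Call the joints of $F_{j+1}$ \emph{active}. Between $L_j$ and $L_{j+1}$ there is room for $S$ disjoint shells. One of them contains $m\le a/S$ active joints.

Take the network out to the outer face of this shell, and delete the active joints. Among the resulting connected components, those meeting the middle layer are the \emph{boundary parts}. By (G1) there are at most $m+1$ of them. The components enclosed by the middle layer are the \emph{inner parts}, and there are at most $a$ of them. A joint leaving an inner part is active and ends in an inner or a boundary part. Let $\Pi$ consist of the inner parts and a ground made of all other units.

Give each inner or boundary part the motion of one of its units, and subtract the motion of one boundary part throughout. This defines a vector ${\bf z}$ with $n\le12a$ coordinates. Any two units of a part are connected by at most $CS^6$ inactive joints. Summing (\ref{rel}) along such paths shows that, on joints whose units lie in these parts,
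\begin{equation}
|{\bf d}_\alpha({\bf z})|\le\varepsilon,\qquad
|\bm\phi_\alpha({\bf z})-\bm\phi_\alpha|\le\varepsilon,\qquad
\varepsilon\equiv S^9\lambda_{j+1}.
\label{approx}
\end{equation}
Let ${\bf z}'$ be the $k\le6m$ coordinates of the other boundary parts. Summing (\ref{rel}) along paths in the shell and using (\ref{norm}) gives $\|{\bf z}'\|_\infty\le\ee^{2S}$.

Suppose now that we can find a nonempty set $X$ of active joints that is spare for $\Pi$ and on which $|\bm\phi_\alpha({\bf z})|\ge\lambda$. Let $Y$ consist of all other joints leaving inner parts. Because $X$ is spare, the columns of the inner parts contain a minor $D$ of order $n-k$ that is not identically zero. Thus the event (\ref{event}) occurs.

This event is specified by $j$, the shell, the active set and $X$. For given $a$ there are at most $S^{Ca}$ such choices. Moreover $|X|,|Y|\le a$ and $kS\le6a$. Summing (\ref{testbound}), the total probability for a given $a$ is at most
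\begin{equation}
S^{Ca}\,(\varepsilon/\lambda)^{0.49(2|X|+1)},
\label{union}
\end{equation}
with the least favourable values of $\varepsilon/\lambda$ and $|X|$ inserted. It remains to find $X$ and $\lambda$.

\subsection{Extended motions}

Suppose that $a\ge S^{0.8}$. Let $b$ be the number of active joints that are backed, and let $T$ be the union of the inner parts with fewer than $n_0$ units. An active joint is backed unless both its units are in $T$. Hence
\begin{equation}
a\le b+C|T|,\qquad|\partial T|\le b .
\end{equation}
A rich unit of $T$ is within distance $n_0w_0$ of a joint leaving its part. That joint is active, and it is backed by the choice of $R$. So $T$ contains at most $Cb$ rich units.

Consider a tile $Q$ meeting $T$. If at least half of its rich units belong to $T$, then $|T\cap Q|$ is at most a constant times their number. Otherwise $|Q\setminus T|\ge c\ell^3$, and (\ref{poinc}) gives $|T\cap Q|\le C\ell|\partial_QT|$. Summing over tiles yields $|T|\le C\ell b$, and therefore $b\ge caS^{-0.35}$.

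By (\ref{slow}), at least half of these $b$ joints belong to $F_j$. From them we select a well-separated set $X$ with $|X|\ge caS^{-0.35}$. It is spare by Sec.~\ref{spare}. By (\ref{approx}) we may take $\lambda=\lambda_j/2$, so that $\varepsilon/\lambda\le\exp(-cS^{0.63})$. The bound (\ref{union}) becomes $S^{Ca}\exp(-caS^{0.28})$. Its sum over $a\ge S^{0.8}$ is at most
\begin{equation}
\exp(-cS^{1.08}).
\label{ext}
\end{equation}

\subsection{Localized motions}

Suppose that $a<S^{0.8}$. Then $m=0$, and there is only one boundary part. We regard ${\bf z}$ as a motion of the whole network that vanishes on the ground of $\Pi$. It has $|{\bf d}_\alpha({\bf z})|\le\varepsilon$ everywhere and $|\bm\phi_{\alpha_0}({\bf z})|\ge1/2$.

Take $\lambda=S^{-9}$. Let $A$ be the finite set of units that cannot be reached from the ground through skeleton joints with $|\bm\phi_\alpha({\bf z})|<\lambda$. All joints of $\partial A$ have $|\bm\phi_\alpha({\bf z})|\ge\lambda$, so they connect different parts and are active. By (\ref{rel}), a unit outside $A$ has rotation and corner displacements at most $CS^8\lambda=C/S$.

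If $|A|\le2$, each unit of $A$ has three skeleton joints to units outside $A$. By (A4) its rotation is also at most $C/S$. This contradicts the size of $\bm\phi_{\alpha_0}({\bf z})$, so $|A|\ge3$.

We claim that $\partial A$ contains three joints with no unit in common. If it does not, K\"onig's theorem for bipartite graphs gives two units that together meet every joint of $\partial A$. Then $|\partial A|\le8$, so $A$ has three or four units, each with an outgoing joint. The two covering units therefore cannot both be in $A$. If exactly one is in $A$, every other unit of $A$ has just one outgoing joint. Then $A$ consists of four mutual neighbours and $|\partial A|=4$. If neither is in $A$, adding both to $A$ gives a set with at most $8-|\partial A|\le2$ outgoing joints. Both cases contradict (\ref{cut}).

Let $X$ be three such joints. This set is spare by Sec.~\ref{spare}, and $\varepsilon/\lambda\le S^{18}\ee^{-0.95S}$. The sum of (\ref{union}) over $a<S^{0.8}$ is at most
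\begin{equation}
\exp\big(-0.49\times7\times0.95\,S+CS^{0.8}\ln S\big)\le\ee^{-3.25S}.
\label{loc}
\end{equation}
Adding (\ref{rich}), (\ref{ext}) and (\ref{loc}) proves the local estimate.

\section{From local rigidity to the density of states}

\subsection{Rotations are controlled by the energy}

For each skeleton joint $\alpha$, let $S_\alpha$ be the least integer $S\ge S_0$ for which (\ref{local}) holds for all motions. The local estimate gives $\mathbb P(S_\alpha>S)\le\ee^{-3.2S}$. Hence $K_\alpha=S_\alpha^4\ee^{S_\alpha}$ satisfies $\mathbb EK_\alpha^3\le C$.

For a motion of finitely many units, put $\psi_\alpha=S_\alpha^{-4}\max_{B(\alpha,S_\alpha)}|{\bf d}_\beta|$. A given joint belongs to $B(\alpha,S)$ for at most $CS^6$ choices of $\alpha$. Since $\sum_SS^{6-8}$ converges, $\sum\psi_\alpha^2\le C\sum|{\bf d}_\beta|^2$. Inequality (\ref{local}) implies
\begin{equation}
|\bm\phi_\alpha|\le K_\alpha\psi_\alpha+\sum_\beta M_{\alpha\beta}|\bm\phi_\beta|,\qquad
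M_{\alpha\beta}=\sum_{S\ge S_0:\ \beta\in B_0(\alpha,S)}\ee^{-S}.
\end{equation}
The matrix $M$ is not random. Enlarging $S_0$ if necessary, its row and column sums are at most $1/2$. Iteration gives $|\bm\phi_\alpha|\le\sum_\beta G_{\alpha\beta}K_\beta\psi_\beta$, where $G=\sum_{s\ge0}M^s$ has row and column sums at most 2.

Define $\widetilde K_\alpha^2=\sum_\beta G_{\alpha\beta}K_\beta^2\ge1$. Minkowski's inequality gives $\mathbb E\widetilde K_\alpha^3\le C$. The Cauchy--Schwarz inequality gives $|\bm\phi_\alpha|^2\le\widetilde K_\alpha^2\sum_\beta G_{\alpha\beta}\psi_\beta^2$. Therefore
\begin{equation}
\sum_{\alpha\ \text{in the skeleton}}\frac{|\bm\phi_\alpha|^2+|{\bf d}_\alpha|^2}{\widetilde K_\alpha^2}\le C\sum_{\text{all }\alpha}|{\bf d}_\alpha|^2 .
\label{weighted}
\end{equation}

\subsection{Comparison with an elastic continuum}

Choose a smooth partition of unity $\chi_i$ with uniformly bounded gradients. We require $\chi_i$ to vanish beyond distance 2 from ${\bf r}_i$, and to equal 1 on a ball of fixed radius around ${\bf r}_i$. For a motion confined to $\Lambda$, put ${\bf U}=\sum_i\chi_i{\bf U}_i$. The small balls give
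\begin{equation}
\|{\bf U}\|_{L^2}^2\ge c\sum_i\big(|{\bf u}_i|^2+|\bm\theta_i|^2\big).
\label{mass}
\end{equation}

Let $\mathsf E$ be the strain, the symmetric part of $\nabla{\bf U}$. It vanishes outside a slightly larger cube $\Lambda'$. Rigid fields have no strain and $\sum_i\nabla\chi_i=0$, so $\mathsf E({\bf y})$ involves only differences ${\bf U}_i-{\bf U}_j$ of nearby units. By (A1) and (\ref{rel}), it is bounded by a constant times the sum of $|\bm\phi_\alpha|+|{\bf d}_\alpha|$ over skeleton joints within a fixed distance of ${\bf y}$. Let $\kappa({\bf y})$ be the sum of $\widetilde K_\alpha$ over the same joints for ${\bf y}\in\Lambda'$, and zero elsewhere. Writing $\mathsf E=\kappa\mathsf H$, with $\mathsf H=0$ outside $\Lambda'$, we obtain from (\ref{weighted})
\begin{equation}
\|\mathsf H\|_{L^2}^2\le C\sum_\alpha|{\bf d}_\alpha|^2,\qquad
\mathbb E\int\kappa^3\le C|\Lambda| .
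\label{strain}
\end{equation}
In Fourier space, $|\widehat{\mathsf E}|^2\ge\frac12|{\bf k}|^2|\widehat{\bf U}|^2$, which is Korn's inequality. Consequently $\|{\bf U}\|\le\sqrt2\,\|(-\Delta)^{-1/2}\kappa\mathsf H\|$.

Consider now the span of the normal modes with frequency at most $\omega$. On it, (\ref{mass}) and (\ref{strain}) give
\begin{equation}
\|\mathsf H\|\le C\omega\,\|(-\Delta)^{-1/2}\kappa\mathsf H\| .
\end{equation}
The map from motions to $\mathsf H$ is linear and injective. Hence $(-\Delta)^{-1/2}\kappa$, acting on the nine tensor components, has at least $N_\Lambda(\omega)$ singular values of size $1/(C\omega)$ or more.

Cwikel's theorem, which underlies the Cwikel--Lieb--Rozenblum inequality, states the following \cite{cwikel,frank}. For non-negative $\kappa\in L^3(\mathbb R^3)$, the scalar operator $(-\Delta)^{-1/2}\kappa$ has at most $Cs^3\int\kappa^3$ singular values of size $1/s$ or more. Thus $N_\Lambda(\omega)\le C\omega^3\int\kappa^3$. Taking the expectation and using (\ref{strain}) proves (\ref{main}).

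\section{Network rigidity and physical properties}

\subsection{The rigidity percolation point}

In Ref.~\cite{td}, rigidity percolation is defined by the vanishing of $g(\omega)$ at zero frequency. The laws $g={\rm const}$ and $g\propto\omega$ would make the integrated density of states proportional to $\omega$ and $\omega^2$. The theorem excludes both for every $x>0$. If the mean density of states follows a power law at all as $\omega\to0$, that law is $g\propto\omega^2$. In this model, therefore, there is no percolation threshold at positive excess coordination, and no intermediate phase with a linear density of states.

This is compatible with an apparent threshold in simulations. An extra joint adds three constraints, so by the min--max principle it lowers $N_\Lambda(\omega)$ by at most three. A constant density of states of the skeleton thus remains visible at frequencies large compared with the concentration of extra joints, as noted in Refs.~\cite{wnw,wyart08}. A calculation of fixed resolution sees it disappear only at a finite concentration. This suggests reading the change at 5 GPa as a crossover passing through the resolved frequency range.

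\subsection{Thermal motion}

By equipartition, a mode of frequency $\omega$ has mean square amplitude $k_BT/\omega^2$. A constant density of states would make the sum over modes diverge. Using (\ref{main}) for $\omega\le1$ and $N_\Lambda\le C|\Lambda|$ above, we find instead
\begin{equation}
\frac{1}{|\Lambda|}\,\mathbb E\sum_{i}\big\langle|{\bf u}_i|^2+|\bm\theta_i|^2\big\rangle
=\frac{2k_BT}{|\Lambda|}\int_0^\infty\frac{\mathbb EN_\Lambda(\omega)}{\omega^3}\,d\omega\le Ck_BT .
\end{equation}
Any positive concentration of extra joints thus keeps the harmonic displacements finite in the infinite system, without help from Si--O--Si bending forces. In the same way, the two bounds of the theorem place the low-temperature heat capacity per unit volume of the quantized harmonic model between two multiples of $T^3$.

\subsection{Limits of the result}

The constant in (\ref{main}) is very large when $x$ is small. We have not proved that the crossover frequency is proportional to $x$, nor that the ratio of the mode count to $\omega^3$ converges. The model is harmonic and has no prestress, so the theorem does not describe the rebonding events responsible for the pressure window. It also represents an extra bond by a joint with its own random position. Two joints placed at exactly the same three-coordinated oxygen are not covered, although they may be arbitrarily close.

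Positional disorder cannot in general be omitted. Suppose an ideal structure has a positive density of strictly localized RUMs of bounded size; local RUMs have been reported in zeolites \cite{hammonds}. For $x<1$, each escapes all extra joints with positive probability, so at $\delta=0$ a positive density of zero modes remains.

\section{Summary}

We have determined, up to constant factors, the low-frequency mode count of a three-dimensional network of corner-sharing tetrahedra with randomly added joints. For any skeleton that fills space without narrow bottlenecks, and for arbitrarily weak positional disorder, every positive concentration of extra joints gives the Debye law. The reason is that a soft motion must satisfy the constraints at joints that the network does not need for its rigidity, and the random positions of those joints make this unlikely. The quadratic density of states seen in simulations of strongly compressed SiO$_2$ glass is thus, in this model, the asymptotic law throughout the over-constrained regime.

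\begin{thebibliography}{99}
\bibitem{giddy} A. P. Giddy, M. T. Dove, G. S. Pawley and V. Heine, Acta Cryst. A {\bf 49}, 697 (1993).
\bibitem{td} K. Trachenko and M. T. Dove, \emph{Network rigidity and dynamics of oxides}, arXiv:0805.1392.
\bibitem{tdbe} K. Trachenko, M. T. Dove, V. Brazhkin and F. S. El'kin, Phys. Rev. Lett. {\bf 93}, 135502 (2004).
\bibitem{wnw} M. Wyart, S. R. Nagel and T. A. Witten, Europhys. Lett. {\bf 72}, 486 (2005).
\bibitem{wyart08} M. Wyart, \emph{Rigidity-based approach to the boson peak in amorphous solids: from sphere packing to amorphous silica}, arXiv:0806.4596.
\bibitem{wyart10} M. Wyart, EPL {\bf 89}, 64001 (2010).
\bibitem{degiuli} E. DeGiuli, A. Laversanne-Finot, G. D\"uring, E. Lerner and M. Wyart, Soft Matter {\bf 10}, 5628 (2014).
\bibitem{mizuno} H. Mizuno \emph{et al.}, \emph{Boson peak in covalent network glasses: Isostaticity and marginal stability}, arXiv:2508.20481.
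\bibitem{yan} L. Yan, E. DeGiuli and M. Wyart, EPL {\bf 114}, 26003 (2016).
\bibitem{sussman} D. M. Sussman, O. Stenull and T. C. Lubensky, Soft Matter {\bf 12}, 6079 (2016).
\bibitem{benetti} F. P. C. Benetti, G. Parisi, F. Pietracaprina and G. Sicuro, Phys. Rev. E {\bf 97}, 062157 (2018).
\bibitem{kt} C. Kir\'aly and S. Tanigawa, in \emph{Handbook of Geometric Constraint Systems Principles} (CRC Press, 2018).
\bibitem{jjv} B. Jackson, T. Jord\'an and S. Vill\'anyi, \emph{Rank contributions of vertices in rigidity matroids of clique covered graphs}, arXiv:2607.26266.
\bibitem{graver} \emph{A proof of Graver's maximality conjecture}, arXiv:2612.32313.
\bibitem{nss} S. Neukamm, M. Sch\"affner and A. Schl\"omerkemper, \emph{Stochastic homogenization of nonconvex discrete energies with degenerate growth}, arXiv:1606.06533.
\bibitem{fhs} F. Flegel, M. Heida and M. Slowik, \emph{Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps}, arXiv:1702.02860.
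\bibitem{zheng} D. Zheng, preprint on three-dimensional body--pin rigidity (2026). This attribution is from memory, and no result of that preprint is used.
\bibitem{gluck} H. Gluck, in \emph{Geometric Topology}, Lecture Notes in Mathematics {\bf 438}, 225 (Springer, 1975).
\bibitem{rv} M. Rudelson and R. Vershynin, Comm. Pure Appl. Math. {\bf 62}, 1707 (2009).
\bibitem{cwikel} M. Cwikel, Ann. Math. {\bf 106}, 93 (1977).
\bibitem{frank} R. L. Frank, J. Spectr. Theory {\bf 4}, 1 (2014).
\bibitem{hammonds} K. D. Hammonds, H. Deng, V. Heine and M. T. Dove, Phys. Rev. Lett. {\bf 78}, 3701 (1997).
\end{thebibliography}

\end{document}
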